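# The hitting time for connectivity of random friends-and-strangers graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, with high probability, the friends-and-strangers graph of two independent random graph processes becomes connected at the step when its last isolated vertex disappears. This time has a Gumbel limit law. For two independent copies of $G(n,p)$ it follows that the connectivity threshold is $np^2=2\log n-2+o(1)$. Previously the threshold was known only up to a constant factor. We also determine the sharp threshold for packing two random $k$-uniform hypergraphs, answering a question of Bollobás, Janson and Scott.

## 1. Introduction

Let $X$ and $Y$ be graphs on $[n]$. We call the vertices of $X$ *people*, adjacent people *friends*, and the vertices of $Y$ *houses*. A *configuration* is a bijection $\sigma$ from people to houses. Let $G_\sigma$ be the graph of those edges $uv\in X$ with $\sigma(u)\sigma(v)\in Y$.

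The *friends-and-strangers graph* $\mathsf{FS}(X,Y)$ of Defant and Kravitz [5] has the configurations as its vertices, and joins $\sigma$ to $\sigma\circ(uv)$ for each $uv\in G_\sigma$. Such a step is a *swap*. The isolated vertices are the configurations for which $G_\sigma$ has no edges, that is, the *packings* of $X$ and $Y$.

### Previous results

Let $X,Y$ be independent copies of $G(n,p)$. We write "whp" for "with probability tending to 1".

- Alon, Defant and Kravitz [1] showed that the threshold for connectivity of $\mathsf{FS}(X,Y)$ is $n^{-1/2+o(1)}$. They suggested that isolated vertices are essentially the only obstruction, and asked whether the two corresponding hitting times coincide.
- Bollobás, Janson and Scott [4] showed that the threshold for packing two random $k$-uniform hypergraphs is $\Theta\big(\sqrt{\log n/n^{k-1}}\big)$. They asked whether there is a sharp constant and, if so, what it is.
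- Using [4], Milojević [11] showed that $\mathsf{FS}(X,Y)$ is whp disconnected for $p\le c\sqrt{\log n/n}$, where $c>0$ is a small constant.
- Baldissera, Dias do Couto, Griffiths and Moreira [2], and concurrently Krishnan [8], recently proved connectivity whp for $p\ge C\sqrt{\log n/n}$, where $C$ is a large constant. Their results also allow unequal densities, which we do not consider.

### New results

Put $N=\binom n2$. Let $(X_t)$ and $(Y_t)$, $0\le t\le N$, be independent random graph processes: each starts empty and gains a uniformly random new edge at every step. Let $t_{\rm iso}$ be the first time at which $\mathsf{FS}(X_t,Y_t)$ has no isolated vertex, and $t_{\rm conn}$ the first time at which it is connected. The expected number of packings at time $m$ is
$$\lambda(m)=n!\binom{N-m}{m}\Big/\binom Nm .$$
Let $m_*=\min\{m:\lambda(m)\le1\}$ and $p_*=m_*/N$.

**Theorem 1.** *Whp $t_{\rm conn}=t_{\rm iso}$. Moreover, for every real $c$,*
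$$\mathbb P\big(2p_*(t_{\rm conn}-m_*)\le c\big)\to e^{-e^{-c}}.$$

**Theorem 2.** *Suppose $\lambda(m)\to\lambda_0\in(0,\infty)$. Then whp all non-isolated vertices of $\mathsf{FS}(X_m,Y_m)$ lie in one component. The number of isolated vertices converges in distribution to $\mathrm{Poisson}(\lambda_0)$.*

**Corollary 3.** *Fix $\varepsilon>0$ and let $X,Y$ be independent copies of $G(n,p)$. If $np^2\le 2\log n-2-\varepsilon$, then whp $\mathsf{FS}(X,Y)$ has an isolated vertex. If $np^2\ge2\log n-2+\varepsilon$, then whp it is connected.*

A packing of two $k$-uniform hypergraphs ($k$-graphs) on $[n]$ is a bijection that maps no edge of the first to an edge of the second.

**Theorem 4.** *Fix $k\ge2$ and $c>0$, and let $p=c\sqrt{\log n/n^{k-1}}$. Two independent random $k$-graphs with edge probability $p$ whp have a packing if $c<\sqrt{k!}$, and whp have none if $c>\sqrt{k!}$.*

The second half of Theorem 4 is the first-moment bound already noted in [4].

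### Method

We use the exchange strategy of Mawhinney's minimum-degree theorem [10], which builds on [1] and on Bangachev [3]. To exchange two friends, one moves helpers into a small pattern around them, performs the exchange there, and undoes the preparation. The helpers are moved by applying Wilson's sliding-puzzle theorem to the houses occupied by one person's friends.

Near the threshold this cannot work from every configuration, because some configurations allow no swap at all. Section 4 shows that it works from every $\sigma$ for which $G_\sigma$ has a matching of linear size. Section 3 shows that every nontrivial component contains such a $\sigma$. Section 2 counts the packings by means of an exact second-moment formula.

### Notation

Throughout, $n$ is large and $L=\log n$ is the natural logarithm. If $p=m/N$ satisfies $np^2=\Theta(L)$, then
$$\log\lambda(m)=\log n!-Np^2(1+O(p))=\tfrac n2\big(2L-2-np^2+o(1)\big).\tag{1}$$
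Also $\lambda(t+1)/\lambda(t)=(N-2t)(N-2t-1)/(N-t)^2$, so
$$\lambda(m+h)=\lambda(m)\,e^{-2ph+o(1)}\qquad\text{for }|h|=O(1/p).\tag{2}$$
Call $m=m(n)$ *critical* if $\lambda(m)=\Theta(1)$. Since $\lambda$ is non-increasing, (1) gives $np^2=2L-2+o(1)$ for critical $m$. By (1) and (2), $\lambda(m_*)\to1$.

## 2. Packings

### 2.1 The second moment

In this subsection $k\ge 2$ is fixed and $N=\binom nk$. Let $X,Y$ be independent uniformly random $k$-graphs with $m\le N/2$ edges. Let $Z$ be the number of packings, and $\lambda=\mathbb EZ=n!\binom{N-m}m/\binom Nm$.

Let $g_j$ be the number of isomorphism classes of $k$-graphs with $n$ vertices and $j$ edges. Put $b_j=\binom Nj$, $g_{-1}=b_{-1}=0$, and
$$\rho_j=\prod_{i=0}^{j-1}\frac{m-i}{N-m-i}.$$

**Lemma 5.** *We have*
$$\frac{\mathbb EZ^2}{\lambda^2}=\sum_{j=0}^m\rho_j^2(g_j-g_{j-1}),\qquad \frac{n!}{\lambda}=\sum_{j=0}^m\rho_j^2(b_j-b_{j-1}).$$

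Related expansions for the binomial model are used in testing correlation of random graphs; see [9].

*Proof.* Let $\Omega$ be the family of $m$-subsets of the $N$ possible edges. Define the $\Omega\times\Omega$ matrix
$$\mathsf A(X,Y)=\mathbf 1[X\cap Y=\emptyset]\Big/\binom{N-m}m .$$
We use the spectral decomposition of the Kneser graph [7, Chapter 6]. It gives an orthogonal decomposition $\mathbb R^\Omega=V_0\oplus\dots\oplus V_m$ into $S_N$-invariant subspaces such that $\mathsf A$ acts on $V_j$ as the scalar $(-1)^j\rho_j$. Moreover, $V_0\oplus\dots\oplus V_j$ is isomorphic to the permutation representation of $S_N$ on $j$-sets. Hence $\dim V_j=b_j-b_{j-1}$, and the vectors of $V_j$ fixed by the vertex permutations $S_n$ form a space of dimension $g_j-g_{j-1}$.

The sum of the squared entries of $\mathsf A$ is $|\Omega|/\binom{N-m}m=n!/\lambda$. This sum equals $\operatorname{tr}\mathsf A^2$, which gives the second identity.

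Let $\mathsf P$ be the orthogonal projection given by averaging over $S_n$. It commutes with $\mathsf A$, and $(\mathsf{AP})(X,Y)=Z(X,Y)/(\lambda|\Omega|)$. So the sum of the squared entries of $\mathsf{AP}$ is $\mathbb EZ^2/\lambda^2$. This sum equals $\operatorname{tr}(\mathsf A^2\mathsf P)$, which gives the first identity. ∎

Put $\xi=(m/(N-m))^2$, so that $\rho_j^2\le\xi^j$. Give a $k$-graph with $j$ edges the *weight* $\xi^j$. Total weights are always sums over isomorphism classes. Suppose a family of connected $k$-graphs, each with at least one edge, has total weight $w=o(1)$. Then the nonempty $k$-graphs on $n$ vertices whose nontrivial components all belong to the family have total weight at most
$$w+w^2+\dots=o(1).\tag{3}$$

**Lemma 6.** *Suppose $\xi n^{k-1}=\Theta(L)$. For $2\le v\le n$ there is a family $\mathcal T_v$ of total weight at most $n^{-(1-o(1))(v-1)}$, uniformly in $v$, such that every connected $k$-graph on $v$ vertices has a spanning subgraph in $\mathcal T_v$.*

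*Proof.* Give some vertex the label 1, and process the labelled vertices in order. While the current vertex lies in an edge containing an unlabelled vertex, select such an edge and give its unlabelled vertices the next free labels. Let $\mathcal T_v$ consist of the possible $k$-graphs of selected edges.

A member of $\mathcal T_v$ is determined by three pieces of data:

- the non-decreasing sequence of current vertices of the selected edges (at most $4^v$ choices);
- the numbers $i\ge1$ of new vertices in these edges, which sum to $v-1$ (at most $2^v$ choices);
- the remaining $k-1-i$ vertices of each edge (at most $n^{k-1-i}$ choices per edge).

There are at most $v-1$ selected edges. So the total weight is at most $8^v(\xi n^{k-1})^{v-1}n^{-(v-1)}$. ∎

*Proof of Theorem 4.* If $c>\sqrt{k!}$, the expected number of packings is $n!(1-p^2)^N=o(1)$.

If $c<\sqrt{k!}$, fix $\alpha$ with $c^2/k!<\alpha<1$, and choose $m$ with $N\xi=(\alpha+o(1))nL$. Whp both binomial hypergraphs have fewer than $m$ edges. By monotonicity it suffices to show that $Z>0$ whp in the $m$-edge model.

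We have $\binom vk\le N\frac{v-1}{n-1}$. By Lemma 6, the connected $k$-graphs on $v$ vertices therefore have total weight at most
$$n^{-(1-o(1))(v-1)}(1+\xi)^{\binom vk}\le n^{-(1-\alpha-o(1))(v-1)}.$$
The sum over $v\ge2$ is $o(1)$. Lemma 5 and (3) give $\operatorname{Var}Z/\lambda^2\le\sum_{j\ge1}g_j\xi^j=o(1)$. Chebyshev's inequality finishes the proof. ∎

### 2.2 The critical window

From now on $k=2$, and $Z_m$ is the number of packings of $X_m$ and $Y_m$. We use Wright's theorem [13]: if $\min\{j,N-j\}/n-\frac12\log n\to\infty$, then $g_j=(1+o(1))b_j/n!$.

**Lemma 7.** *If $m$ is critical, then $\mathbb E\,Z_m(Z_m-1)=\lambda(m)^2+o(1)$.*

*Proof.* Here $N\xi=(1+o(1))nL$. Let $J=\lceil0.6\,nL\rceil$. Since $0.6\log(e/0.6)<0.91$,
$$\sum_{j\le J}b_j\xi^j\le(eN\xi/J)^J\le n^{0.91n}=o(n!).\tag{4}$$

Consider the connected graphs with $v$ vertices and at most $J$ edges. Each is obtained by adding edges to a member of $\mathcal T_v$. The possible sets of added edges have total weight at most $n^{0.96(v-1)}$. For $v\le0.95n$ this follows from the bound $(1+\xi)^{\binom v2}$, and for $v>0.95n$ it follows from (4). So Lemma 6 and (3) give
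$$\sum_{1\le j\le J}g_j\xi^j=o(1).$$

Uniformly for $J<j\le m$, Wright's theorem and $b_{j-1}=o(b_j)$ give
$$g_j-g_{j-1}=(1+o(1))(b_j-b_{j-1})/n!.$$
By (4) and the second identity of Lemma 5, the terms with $j>J$ in the first identity sum to $1/\lambda(m)+o(1)$. Thus $\mathbb EZ_m^2/\lambda(m)^2=1+1/\lambda(m)+o(1)$. ∎

**Proposition 8.** *If $m$ is critical, then whp no two packings at time $m$ differ by a transposition. If $\lambda(m)\to\lambda_0\in(0,\infty)$, then $Z_m$ converges in distribution to $\mathrm{Poisson}(\lambda_0)$.*

*Proof.* Let $p=m/N$ and $0\le h=O(1/p)$. Condition on $X_m,Y_m$, and let $\sigma_1,\dots,\sigma_r$ be packings, with $r$ fixed. They all remain packings at time $m+h$ exactly when:

- the new edges of $X$ avoid $\bigcup_i\sigma_i^{-1}Y_m$;
- the new edges of $Y$ avoid $\bigcup_i\sigma_iX_m$;
- no $\sigma_i$ maps a new edge to a new edge.

In each graph the new edges form a uniformly random $h$-subset of the $N-m$ non-edges. The third condition fails with probability $O(h^2/N)=o(1)$. So the probability that all $r$ packings survive is, uniformly,
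$$\exp\Big(-\frac hN\Big(\Big|\bigcup_i\sigma_i^{-1}Y_m\Big|+\Big|\bigcup_i\sigma_iX_m\Big|\Big)\Big)+o(1).\tag{5}$$

For distinct packings $\sigma,\tau$ define their overlap
$$\operatorname{ov}(\sigma,\tau)=\big(|\sigma^{-1}Y_m\cap\tau^{-1}Y_m|+|\sigma X_m\cap\tau X_m|\big)/m.$$
Take $r=2$ and $h=\lceil1/p\rceil$ in (5). Summing over ordered pairs of distinct packings at time $m$ gives
$$\mathbb E\,Z_{m+h}(Z_{m+h}-1)=e^{-4}\,\mathbb E\sum_{\sigma\ne\tau}e^{\operatorname{ov}(\sigma,\tau)}+o(1).$$
By (2) and Lemma 7, the left side equals $e^{-4}\,\mathbb EZ_m(Z_m-1)+o(1)$. Since $e^y-1\ge y$, we obtain
$$\mathbb E\sum_{\sigma\ne\tau}\operatorname{ov}(\sigma,\tau)=o(1).\tag{6}$$
A transposition moves fewer than $2n=o(m)$ pairs. Two packings that differ by one thus have overlap $2-o(1)$, and the first assertion follows from (6).

For the second assertion, fix $\Lambda>\lambda_0$. By (2), choose $m'=m-O(1/p)$ with $\lambda(m')\to\Lambda$. By Lemma 7 and Chebyshev's inequality,
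$$\mathbb P\big(|Z_{m'}-\Lambda|\le\Lambda^{2/3}\big)\ge1-\Lambda^{-1/3}-o(1).$$
By (6), whp all overlaps at time $m'$ are $o(1)$. Condition on any $X_{m'},Y_{m'}$ with these two properties. By (5) and (2), any $r$ of the packings all survive until time $m$ with probability $(\lambda_0/\Lambda)^r+o(1)$. By inclusion–exclusion, the conditional law of $Z_m$ is within $o(1)$ of $\mathrm{Bin}(Z_{m'},\lambda_0/\Lambda)$ in total variation. Let $n\to\infty$ and then $\Lambda\to\infty$. ∎

## 3. From one available swap to linearly many

Let $\nu(\sigma)$ be the largest number of edges in a matching of $G_\sigma$.

**Proposition 9.** *If $m$ is critical, then whp every component of $\mathsf{FS}(X_m,Y_m)$ with more than one vertex contains a configuration $\sigma$ with $\nu(\sigma)\ge n/30$.*

*Proof.* We show that a counterexample yields a certain local structure, and that the expected number of such structures is $o(1)$.

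**Step 1: an extremal choice.** A *tiling* for $\sigma$ is a collection of vertex-disjoint paths in $G_\sigma$, called *tiles*, each with two or three vertices. In a given nontrivial component, choose $\sigma$ and a tiling for it that together cover as many people as possible. There is at least one tile. If more than $n/10$ people are covered, then $\nu(\sigma)\ge n/30$. So suppose that the set $U$ of uncovered people has $|U|\ge0.9n$.

Name each house after its occupant in $\sigma$. By maximality, $G_\sigma[U]$ has no edges. For $x,y\notin U$ put
$$U(x,y)=\{w\in U: xw\in X,\ yw\in Y\}.$$
These are the people of $U$ with whom $x$ could swap if $x$ stood in house $y$. We claim that every tile has the following property.

$(*)$ *There are four distinct ordered pairs $(x,y)$ of vertices of the tile, with $x=y$ allowed, such that the union of the four sets $U(x,y)$ has at most two elements.*

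Note that a swap inside one tile does not affect the other tiles.

First consider a tile $uv$. It is still a tile after $u$ and $v$ are swapped. So $U(u,u)$, $U(v,v)$, $U(u,v)$ and $U(v,u)$ are all empty, since otherwise the tile could be extended before or after that swap.

Now consider a tile $vuv'$ with centre $u$. If $w\in U(v,v)$, we could replace the tile by $vw$ and $uv'$. Hence $U(v,v)$ is empty, and likewise $U(v',v')$. If there were distinct $w\in U(u,v)$ and $w'\in U(v,u)$, we could swap $u,v$ and replace the tile by $uw$ and $vw'$, again covering more people. So one of $U(u,v),U(v,u)$ has at most one element. The same holds with $v'$ in place of $v$. This proves $(*)$.

**Step 2: comparison with independent edges.** Let $p=m/N$ and $q=p/(1-p)$. Under a measure $\mathbb Q$, let $X,Y$ be independent copies of $G(n,q)$. Conditioning $\mathbb Q$ on $e(X)=e(Y)=m$ gives the law $\mathbb P$ of $(X_m,Y_m)$. Given that a pair is not in $X\cap Y$, it lies in $X$ only, in $Y$ only, or in neither with $\mathbb Q$-probabilities $p,p,1-2p$.

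Let $\Pi$ be a set of at most $N/2$ pairs, and $\mathcal E$ an event determined by $X\cap\Pi$ and $Y\cap\Pi$. By Stirling's formula, the trinomial distribution with $N-|\Pi|$ trials and probabilities $p,p,1-2p$ has all point probabilities $O(1/m)$. With $N$ trials, the point $(m,m,N-2m)$ has probability $\Theta(1/m)$. Therefore
$$\mathbb Q\big(\mathcal E,\ X\cap Y\subseteq\Pi,\ e(X)=e(Y)=m\big)=O(1/m)\,(1-q^2)^{N-|\Pi|}\,\mathbb Q(\mathcal E),$$
$$\mathbb Q\big(X\cap Y=\emptyset,\ e(X)=e(Y)=m\big)=\Theta(1/m)\,(1-q^2)^N.$$
Dividing, and using $\mathbb P(X\cap Y=\emptyset)=\lambda(m)/n!$, we get
$$\mathbb P(\mathcal E,\ X\cap Y\subseteq\Pi)=O(1/n!)\,(1-q^2)^{-|\Pi|}\,\mathbb Q(\mathcal E).\tag{7}$$

**Step 3: the union bound.** Fix $\sigma$ and a nonempty collection of disjoint potential tiles covering at most $n/10$ people. Let $\Pi$ be the set of pairs not contained in $U$, so that $|\Pi|\le n(n-|U|)\le N/2$. Let $\mathcal E$ be the event that all tile edges lie in $X\cap Y$ and all tiles satisfy $(*)$.

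Fix four distinct ordered pairs in one tile. Under $\mathbb Q$, each $w\in U$ independently lies in the union of the four sets $U(x,y)$ with probability at least $4q^2-6q^3$. Since $|U|q^2\ge(1.8-o(1))L$, the tile satisfies $(*)$ with probability at most
$$\binom94\,\mathbb P\big(\mathrm{Bin}(|U|,4q^2-6q^3)\le2\big)\le n^{-7.2+o(1)}.$$
These events depend on disjoint sets of pairs for different tiles, and they do not depend on the tile edges.

We now sum (7) over $\sigma$ and the tiles. The $n!$ choices of $\sigma$ cancel the factor $1/n!$. A tile with $i\in\{2,3\}$ vertices can be chosen in at most $n^i$ ways, so it contributes a factor of at most
$$n^i\cdot q^{2(i-1)}\cdot(1-q^2)^{-in}\cdot n^{-7.2+o(1)}=n^{2i-6.2+o(1)}\le n^{-0.2+o(1)}.$$
Summing over the number $j\ge1$ of tiles, the total probability is $O\big(\sum_{j\ge1}n^{-j/10}\big)=o(1)$. ∎

## 4. Configurations with a large matching

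In this section $X,Y$ are independent copies of $G(n,p)$ with $np^2=(2+o(1))L$. An event holds *with overwhelming probability* (wop) if it fails with probability $n^{-\omega(1)}$.

**Proposition 10.** *Wop all configurations with $\nu(\sigma)\ge n/30$ lie in one component of $\mathsf{FS}(X,Y)$.*

Put
$$D=np,\qquad s=\lceil D/100\rceil,\qquad \gamma=10^{-3},\qquad \delta=\frac{\gamma}{2\log(2/\gamma)}.$$

### 4.1 Deterministic tools

People $x,y$ are *exchangeable from $\sigma$* if some sequence of swaps leads from $\sigma$ to $\sigma\circ(xy)$. The exchange *avoids* a set $F$ if no swap involves a member of $F$. We use the following observation of Bangachev [3].

**Undoing.** Suppose that swaps avoiding $x,y$ lead from $\sigma$ to $\tau$, and that $x,y$ are exchangeable from $\tau$. Then they are exchangeable from $\sigma$. Indeed, the preparatory swaps in reverse order lead from $\tau\circ(xy)$ to $\sigma\circ(xy)$.

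Call a graph a *Wilson graph* if it has at least eight vertices, is 2-connected, and is neither bipartite nor a cycle. Adding a vertex with at least two neighbours to a Wilson graph gives a Wilson graph.

**Wilson's theorem** [12]. *If $H$ is a Wilson graph and $S$ is a star of the same order, then $\mathsf{FS}(S,H)$ is connected.*

So if one occupant of a Wilson subgraph of $Y$ is a friend of all its other occupants, then the occupants can be permuted arbitrarily without moving anyone else.

**Lemma 11.** *Let $r\ge1$, and let $H$ be a graph with at least $9r$ vertices in which any two disjoint $r$-sets are joined by an edge. Then one can delete fewer than $r$ vertices from $H$ so that a Wilson graph remains.*

*Proof.* While the current graph is not 2-connected, partition its vertices into $P,Q,C$ with $|C|\le1$, $1\le|P|\le|Q|$ and no edge between $P$ and $Q$. Then delete $P$. By hypothesis $|P|<r$.

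The set $W$ of deleted vertices always has at most $|W|$ neighbours outside $W$. Suppose $|W|$ reaches $r$. At the first such time $|W|<2r$, so at least $5r$ vertices outside $W$ have no neighbour in $W$. This contradicts the hypothesis.

Hence the process ends with a 2-connected graph on more than $8r$ vertices. It has no independent set of size $2r$, so it is not 3-colourable. In particular it is neither bipartite nor a cycle. ∎

### 4.2 Basic properties of the random graphs

A binomial variable $W$ with mean $\mu$ satisfies
$$\mathbb P(W\ge t)\le(e\mu/t)^t.\tag{8}$$

**Lemma 12.** *There is a constant $\beta>0$ such that wop the following hold.*

- **(P1)** *In each of $X,Y$, all degrees lie in $[D/2,2D]$, and any two vertices have at most $L^2$ common neighbours.*
- **(P2)** *In each of $X,Y$, for every nonempty set $R$, at most $100n/(p|R|)$ vertices have fewer than $p|R|/2$ neighbours in $R$.*
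- **(P3)** *For every $\sigma$, every set of at most $\beta n$ people meets at most $\delta nL/10$ edges of $G_\sigma$.*

*Proof.* (P1) follows from Chernoff's bound and (8).

If (P2) fails, there are sets $R,Q$ with $p|R||Q|>100n$ such that $R\times Q$ contains fewer than $p|R||Q|/2$ adjacent ordered pairs. For fixed $R,Q$, this count is a sum of independent variables with values in $[0,2]$, and its mean is at least $0.99p|R||Q|$. Chernoff's bound gives probability at most $e^{-5n}$. There are at most $4^n$ choices of $R,Q$.

For (P3), fix $\sigma$ and the set. The number of edges meeting the set is binomial with mean at most $3\beta nL$. By (8), the failure probability is at most $(30e\beta/\delta)^{\delta nL/10}$, which is at most $n^{-2n}$ if $\beta$ is small. There are at most $n!\,2^n$ choices. ∎

**Lemma 13.** *Let $\ell=\lceil\gamma n\rceil$. Wop the following holds for every $\sigma$ and every matching $M\subseteq G_\sigma$ with $\ell$ edges. If $\sigma'$ is obtained from $\sigma$ by swapping along all edges of $M$, then*
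$$\max\{e(G_\sigma),e(G_{\sigma'})\}\ge\delta nL.$$

*Proof.* Fix $\sigma$ and a potential matching $M$. Name houses after their occupants in $\sigma$, and let $U=[n]\setminus V(M)$. A *block* is either a single pair inside $U$, or a set $\{uw,vw\}$ with $uv\in M$ and $w\in U$. The blocks are disjoint from each other and from $M$.

Let $W$ be the number of blocks that contain both an edge of $X$ and an edge of $Y$, possibly the same pair. Each such block contains an edge of $G_\sigma$ or of $G_{\sigma'}$, so $e(G_\sigma)+e(G_{\sigma'})\ge W$.

The variable $W$ is independent of the event $M\subseteq G_\sigma$. It is a sum of independent indicators, with mean
$$\binom{n-2\ell}2p^2+\ell(n-2\ell)(2p-p^2)^2=\big((1-2\gamma)(1+6\gamma)+o(1)\big)nL\ge(1+3\gamma)nL.$$
With $\theta=\gamma/2$, Markov's inequality for $\theta^W$ gives
$$\mathbb P(W\le2\delta nL)\le\theta^{-2\delta nL}e^{-(1-\theta)\mathbb EW}\le n^{-(1+\gamma)n}.$$
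The expected number of pairs $(\sigma,M)$ with $M\subseteq G_\sigma$ is at most $n!\,(eNp^2/\ell)^\ell=n^{n+o(n)}$. The lemma follows. ∎

### 4.3 Moving helpers

The next lemma is the main step. Its proof splits the vertex set in order to gain independence, a device also used in [2, 8].

**Lemma 14.** *Wop the following holds. Let $\nu(\sigma)\ge2\gamma n$, and let $S,T,F$ be disjoint sets of people with $|S|=|T|=s$ and $|F|\le D$. Then some $x\in S$ and $y\in T$ are exchangeable from $\sigma$ avoiding $F$.*

*Proof.* The graph $G_\sigma$ has a matching with $\lceil\gamma n\rceil$ edges that avoids $S\cup T\cup F$. By Lemma 13 and undoing, it suffices to prove the statement with the hypothesis on $\nu(\sigma)$ replaced by
$$e(G_\sigma)\ge\delta nL.$$

Put $\eta=L^{-1/4}$, $r=\lceil\eta D\rceil$ and $\varepsilon=\min\{\delta/10,\beta/400\}$. In Steps 1–3 we fix $\sigma$ and a partition $[n]=S\cup T\cup F\cup A\cup B$, where $S,T,F$ have the stated sizes and $|A|,|B|$ differ by at most one. There are at most $n!\,5^n$ such choices. Call a probability *negligible* if it is $e^{-\omega(nL)}$, uniformly over the choices.

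Name houses after their occupants in $\sigma$. For $a\in A$ let $B_a=N_X(a)\cap B$. Let $K_a$ be the lexicographically first largest subset of $B_a$ that induces a Wilson graph in $Y$, with $K_a=\emptyset$ if there is none. For $a\in A$, call a pair

- $(a,w)$ *missed* if $w\in B_a\setminus K_a$;
- $(a,z)$ *poor* if $z\in S\cup T$ and $z$ has fewer than two $Y$-neighbours in $K_a$.

**Step 1: the probability that (P1) holds and there are more than $12\eta nD$ missed pairs is negligible.**

Condition on a graph $X$ satisfying (P1). Let $\mathcal E_a$ be the event that $B_a$ contains two disjoint $r$-sets with no $Y$-edge between them. Since $pr^2\ge D\sqrt L$,
$$\mathbb P(\mathcal E_a)\le4^{2D}e^{-pr^2}\le e^{-D}.$$

We use Finner's inequality [6]. It says that if events $\mathcal E_i$ are determined by independent variables, and each variable is used by at most $d$ of the events, then $\mathbb P(\bigcap_i\mathcal E_i)\le\prod_i\mathbb P(\mathcal E_i)^{1/d}$.

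By (P1), each pair of houses lies in at most $L^2$ of the sets $B_a$. So the probability that at least $\eta n$ of the events $\mathcal E_a$ occur is at most $2^n\exp(-\eta nD/L^2)$, which is negligible.

If $\mathcal E_a$ does not occur, then $|B_a\setminus K_a|\le9r$. This is trivial when $|B_a|<9r$, and otherwise follows from Lemma 11. So, outside the negligible event, the number of missed pairs is at most $9rn+2D\eta n\le12\eta nD$.

**Step 2: if (P2) holds and there are at most $12\eta nD$ missed pairs, then there are at most $12\eta nD$ poor pairs.**

Let $B'$ be the set of $w\in B$ that lie in at most $100\eta D$ missed pairs. Then $|B'|\ge|B|-0.12n\ge n/4$. For $z\in S\cup T$ put $R_z=N_Y(z)\cap B'$. By (P2) for $Y$, all but at most $400/p$ of these $z$ have $|R_z|\ge D/8$.

Fix such a $z$. By (P2) for $X$, all but $O(n/L)$ people $a\in A$ have at least $p|R_z|/2$ friends in $R_z$. Suppose $(a,z)$ is poor for such an $a$. Then at most one of these friends lies in $K_a$, so at least $p|R_z|/4$ of them form missed pairs with $a$. There are at most $100\eta D|R_z|$ missed pairs in $A\times R_z$, so this happens for at most $400\eta n$ people $a$.

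Since $1/p=O(D/L)$, the number of poor pairs is at most
$$400n/p+2s\big(400\eta n+O(n/L)\big)=(8+o(1))\eta nD.$$

**Step 3: few of these pairs are edges.**

The sets of missed and poor pairs are determined by the $X$-edges between $A$ and $B$ and the $Y$-edges inside $B\cup S\cup T$. Condition on these edges, and suppose both sets have size at most $12\eta nD$. The $Y$-edges between $A$ and $B$ are still unexposed, and so are the $X$-edges between $A$ and $S\cup T$.

The number of missed pairs that are $Y$-edges is therefore binomial with mean at most $12\eta nDp=o(nL)$. The same holds for the number of poor pairs that are $X$-edges. By (8), the probability that either number exceeds $\varepsilon nL$ is negligible.

By Lemma 12, Steps 1–2 and a union bound, wop (P1)–(P3) hold and, simultaneously for all $\sigma$ and all partitions,

**(P4)** at most $\varepsilon nL$ missed pairs are $Y$-edges, and at most $\varepsilon nL$ poor pairs are $X$-edges.

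**Step 4: the exchange.**

Assume (P1)–(P4), and let $\sigma,S,T,F$ be given with $e(G_\sigma)\ge\delta nL$. By (P3), at least $0.9\delta nL$ edges of $G_\sigma$ avoid $S\cup T\cup F$. Choose the balanced partition $A,B$ of the remaining people so that at least half of these edges join $A$ to $B$.

Call $a\in A$ a *hub* if its house has at least two $Y$-neighbours in $K_a$. If $a$ is not a hub, then all but at most one of its $G_\sigma$-edges to $B$ are missed pairs that are $Y$-edges. By (P4), the hubs therefore meet at least
$$0.45\delta nL-\varepsilon nL-n>\delta nL/10$$
edges of $G_\sigma$. By (P3), there are more than $\beta n$ hubs.

By (P2), all but $O(n/L)$ people have at least $ps/2\ge L/200$ friends in each of $S$ and $T$. By (P4), at most $200\varepsilon n\le\beta n/2$ people $a\in A$ have at least $L/200$ friends $z$ with $(a,z)$ poor. Hence some hub $a$ has friends $x\in S$ and $y\in T$ such that neither $(a,x)$ nor $(a,y)$ is poor.

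Each of the houses $a,x,y$ has at least two $Y$-neighbours in $K_a$. So $Y[K_a\cup\{a,x,y\}]$ is a Wilson graph. The person $a$ is a friend of all its other occupants, and no occupant belongs to $F$. By Wilson's theorem, $x$ and $y$ are exchangeable avoiding $F$. ∎

### 4.4 Proof of Proposition 10

Assume (P1), (P2) and the conclusion of Lemma 14. The rest of the argument is deterministic.

**Claim 1.** *If $\nu(\sigma)\ge3\gamma n$, then any two friends $u,v$ are exchangeable from $\sigma$.*

We maintain a set $F$ of *frozen* people, initially $\{u,v\}$; compare the protected people of [8]. To *fill* a set $H$ of at least $D/2$ houses means to bring an unfrozen friend of $u$ to a house of $H$, by swaps avoiding $F$, and then freeze that friend.

Filling is possible whenever $|F|\le D/10$ and the current configuration has $\nu\ge2\gamma n$. If an unfrozen friend of $u$ already occupies a house of $H$, freeze that friend. Otherwise let $S$ consist of $s$ unfrozen friends of $u$, let $T$ consist of $s$ unfrozen occupants of $H$, and apply Lemma 14.

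Each filling changes the configuration by at most one transposition, so it lowers $\nu$ by at most 2. We will fill $6s+4$ times. Since $6s+6\le D/10=o(n)$, both conditions hold throughout.

Given two distinct houses $h,h'$ with frozen occupants, we can join them as follows.

1. Fill $N_Y(h)$ a total of $s$ times, and let $R$ be the set of houses so filled.
2. Fill $N_Y(h')$ a total of $s$ times, and let $R'$ be the set of houses so filled.
3. By (P2), all but $O(n/L)$ houses have a neighbour in both $R$ and $R'$. Fill the set of these houses once.

This produces a path of length 4 in $Y$ from $h$ to $h'$ whose interior houses are occupied by newly frozen friends of $u$.

Do this twice with $h=\sigma(u)$ and $h'=\sigma(v)$. Then fill $N_Y(\sigma(u))$ once, and do it a third time from the house just filled to $\sigma(v)$. We obtain three internally disjoint paths from $\sigma(u)$ to $\sigma(v)$, of lengths 4, 4 and 5.

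Their union is a Wilson graph on 12 vertices, occupied by $u$ and by friends of $u$, one of whom is $v$. By Wilson's theorem, $u$ and $v$ are exchangeable from the current configuration. All preparatory swaps avoided $u$ and $v$, so undoing proves the claim.

**Claim 2.** *If $\nu(\sigma)\ge4\gamma n$, then any two people $u,v$ are exchangeable from $\sigma$.*

By (P1) and (P2), some person has friends in both $N_X(u)$ and $N_X(v)$. So $X$ contains a path from $u$ to $v$ with at most five vertices. Write $(uv)$ as a product of transpositions along edges of this path. Each partial product changes $\sigma$ on at most five people, so Claim 1 applies to each factor in turn.

**Conclusion.** Let $\nu(\sigma),\nu(\tau)\ge n/30$, and put $j=\lceil4\gamma n\rceil$. Choose a matching $M\subseteq G_\sigma$ with $j$ edges. In a maximum matching of $G_\tau$, at most $4j$ edges meet $V(M)\cup\tau^{-1}\sigma(V(M))$. Since $5j\le n/30$, there is a matching $M'\subseteq G_\tau$ with $j$ edges that avoids this set.

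Hence some configuration $\pi$ agrees with $\sigma$ on $V(M)$ and with $\tau$ on $V(M')$. We can pass from $\sigma$ to $\pi$ by transpositions of people outside $V(M)$. These preserve the matching $M$, so Claim 2 applies to each of them. Thus $\sigma$ and $\pi$ lie in one component. In the same way, so do $\tau$ and $\pi$. ∎

## 5. Proofs of the main results

*Proof of Theorem 2.* Let $p=m/N$. Two independent copies of $G(n,p)$ both have exactly $m$ edges with probability $\Theta(1/m)$. Proposition 10 fails with probability $n^{-\omega(1)}$, so its conclusion also holds whp for $(X_m,Y_m)$. Together with Proposition 9, this shows that whp all non-isolated vertices lie in one component. The Poisson limit is part of Proposition 8. ∎

*Proof of Theorem 1.* Clearly $t_{\rm iso}\le t_{\rm conn}$. Fix $\Lambda>0$, and use (2) to choose $m$ with $\lambda(m)\to\Lambda$. By Theorem 2 and Proposition 8, the following all hold at time $m$ with probability $1-e^{-\Lambda}-o(1)$:

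- there is a packing;
- the configurations that are not packings form one component $\mathcal C$;
- no two packings differ by a transposition.

On this event $t_{\rm iso}>m$. Let $\sigma$ be a packing at time $m$. At time $t_{\rm iso}$ it has a neighbour. That neighbour differs from $\sigma$ by a transposition, so it was not a packing at time $m$, and therefore belongs to $\mathcal C$. Edges of $\mathsf{FS}(X_t,Y_t)$ are never removed as $t$ grows, so the graph is connected at time $t_{\rm iso}$. Since $\Lambda$ is arbitrary, $t_{\rm conn}=t_{\rm iso}$ whp.

Now let $t=m_*+\lfloor c/(2p_*)\rfloor$. By (2), $\lambda(t)\to e^{-c}$. By Proposition 8,
$$\mathbb P(t_{\rm iso}\le t)=\mathbb P(Z_t=0)\to e^{-e^{-c}}.$$
This gives the limit law. ∎

*Proof of Corollary 3.* By monotonicity we may assume $np^2=2L-2\pm\varepsilon$. Realise $X,Y$ as $X_{M_1},Y_{M_2}$, where $M_1,M_2$ are $\mathrm{Bin}(N,p)$ variables, independent of each other and of the processes.

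Since $np_*^2=2L-2+o(1)$, we have $Np-m_*=\pm\Theta(m_*/L)$. Whp $M_1$ and $M_2$ equal $Np+o(m_*/L)$. By Theorem 1, whp $t_{\rm iso}=t_{\rm conn}=m_*+o(m_*/L)$. So with the plus sign both $M_1$ and $M_2$ whp exceed $t_{\rm conn}$, and with the minus sign both are whp less than $t_{\rm iso}$. Monotonicity in each graph completes the proof. ∎
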